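\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{\bf A Projection Estimator for Regressions with Sparse Network Controls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the partially linear regression of Auerbach (2022), in which an unobserved confounder also drives link formation in a network. The theory for that model assumes a dense network, and the sparse case was left open. We determine how large the typical degree $d$ must be. Our approach replaces the confounder by its linear projection on the regressors of other units at all network distances, as Phillips and Williams (2024) do across periods in short panels. This yields a generalized within estimator that never estimates any unit's type. If the confounder lies in the closed range of the graphon operator, the estimator is consistent even for bounded $d$. If the confounder and the conditional mean of the regressors have smoothness $s>1/2$ relative to that operator, uniform $\sqrt n$-consistency is possible if and only if $d\gtrsim n^{1/(2s)}$. A centered normal limit at that rate is possible if and only if $d/n^{1/(2s)}\to\infty$, and our estimator is then as precise as if the types were observed. The rank and dimension of the graphon are unrestricted. Finally, under Auerbach's continuity condition alone, consistent estimation is possible if and only if $d\to\infty$.
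\end{abstract}

\section{Introduction}

Network data are increasingly used to control for unobserved heterogeneity. The traits that confound a regression often also govern who links with whom, so links carry information about those traits. Auerbach (2022) formalized this reasoning without parametric restrictions on link formation. In his model the outcome is linear in the regressors plus an unknown function of a latent type, and links form independently given the types. He estimates the slope by matching units that link in similar ways.

Matching requires many links per unit. Auerbach's asymptotics assume that a nonvanishing fraction of all pairs is linked, and he leaves sparse networks to future work. The gap matters because most social networks are sparse.

Related methods also rely on recovering each unit's type, or on added structure. Goldsmith-Pinkham and Imbens (2013) use a parametric model, and Johnsson and Moon (2021) use control functions in dense networks. Xu (2025) extends Auerbach's approach to nonparametric outcome equations and finds that slow rates are unavoidable there. McFowland and Shalizi (2023) and Hayes and Levin (2026) plug in estimated positions from block, latent space or low-rank models. Le and Li (2022) confine the confounder to an eigenspace of fixed dimension. Without a parametric network model, their inference needs degrees above $\sqrt n$. Starck (2025) lets homophily strengthen with $n$, Cai (2022) corrects sparsity bias in regressions on centrality measures, and Egami and Tchetgen Tchetgen (2024) assume valid negative controls. To our knowledge, the degree needed for consistent or for $\sqrt n$-consistent estimation under an unrestricted graphon has not been determined.

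A sparse network resembles a short panel: each unit supplies too few observations to reveal its own effect. For short panels with interactive effects, Phillips and Williams (2024) project the individual effects on the regressors of all periods, following Mundlak (1978) and Chamberlain (1984); see also Higgins (2021). The projection costs no generality and leads to a generalized within estimator. In this paper we carry that idea to networks, with network distance in the role of time.

We obtain three sets of results. First, the projection removes the confounding under a range condition, which is automatic when the graphon operator is injective. The resulting estimator is consistent at every degree $d\ge1$. Second, under a smoothness condition of order $s>1/2$, we find the exact degree threshold, $n^{1/(2s)}$, for $\sqrt n$-consistency and for conventional inference, with no logarithmic gap. For $s>1$ this is far below $\sqrt n$. Third, we show that Auerbach's own continuity condition permits consistent estimation exactly when $d\to\infty$.

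Several tools are borrowed. Randomly orienting a symmetric matrix to reduce bias is due to Chen, Cheng and Fan (2021) and Bordenave, Coste and Nadakuditi (2023), who study eigenvalues and eigenvectors. The span on which we project is that of partial least squares (Helland, 1988). Our smoothness condition is the source condition of inverse problems (Carrasco, Florens and Renault, 2007). The lower bounds use the second moment method of Mossel, Neeman and Sly (2015).

Section 2 presents the model and the bias caused by noisy controls. Section 3 develops the projection, the estimator and its large sample behavior. Section 4 shows that the degree requirements cannot be weakened, and Section 5 covers computation.

\section{The model and the bias of plug-in controls}

For units $i=1,\dots,n$ we observe an outcome $y_i$, regressors $x_i\in\mathbb R^K$, and a symmetric adjacency matrix $A$ with zero diagonal. The outcome satisfies
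\begin{equation}\label{outcome}
y_i=x_i'\beta+\lambda(w_i)+\epsilon_i ,
\end{equation}
where the type $w_i$ is unobserved and takes values in an arbitrary measurable space. Given $(w_i,x_i,\epsilon_i)_{i\le n}$, the links $A_{ij}$, $i<j$, are independent with
\begin{equation}\label{links}
\Pr(A_{ij}=1)=\rho f(w_i,w_j).
\end{equation}
The graphon $f$ is an unknown symmetric measurable function with values in $[0,1]$, and $\rho\in(0,1]$ may depend on $n$. Expected degrees are at most $d:=n\rho$.

Let $\mu(w):=E(x_i\mid w_i=w)$ and $v_i:=x_i-\mu(w_i)$. On the space $L^2$ of square integrable functions of the type, define
\[
(Tg)(w):=E[f(w,w_1)g(w_1)].
\]
The operator $T$ is compact and self-adjoint, with $\|T\|\le1$. We write $g^0$ for the orthogonal projection of $g$ on the null space of $T$. Operators act on $\mu$ entry by entry.

An estimated type is a mismeasured control. The next example shows the size of the resulting bias.

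\subsubsection*{Example 1.}
Let $w_i=\pm1$ with equal probability, $f(w,\tilde w)=(1+tw\tilde w)/2$, $\lambda(w)=\mu(w)=aw$, and $v_i\sim N(0,1)$. Suppose $\rho\to0$. Suppose also that we are told the types of $i$'s friends and control for $\sum_jA_{ij}w_j/d$. Given $w_i$, this control has mean about $tw_i/2$ and variance about $1/(2d)$. The population coefficient on $x_i$ is therefore off by about
\[
\frac{a^2}{1+a^2+dt^2/2}.
\]
The bias persists when $d$ is bounded, and it is negligible relative to $n^{-1/2}$ only when $d/\sqrt n\to\infty$.

\section{The network within estimator}

\subsection{A linear projection}

Define $z_{ik}:=(T^k\mu)(w_i)$ for $k\ge1$. Up to a factor tending to one, $z_{ik}$ is the expectation given $w_i$ of the sum of the regressors at the ends of all paths of length $k$ from $i$, divided by $d^k$. Projecting $\lambda(w_i)$ linearly on $z_{i1},\dots,z_{iL}$ turns (\ref{outcome}) into
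\begin{equation}\label{aug}
y_i=x_i'\beta+\sum_{k=1}^Lz_{ik}'\theta_k+a_i+\epsilon_i ,
\end{equation}
where the residual $a_i$ is orthogonal to the $z_{ik}$. The projection need not approximate $\lambda$ well. It only has to leave a residual that is orthogonal to $x_i$.

\subsection{Identification}

Let $\beta_L$ be the coefficient on $x_i$ in the population regression of $y_i$ on $x_i,z_{i1},\dots,z_{iL}$.

\begin{theorem}\label{ident}
Assume that, for some finite $B$,
\begin{itemize}
\item[A1:] $(w_i,x_i,\epsilon_i)$ are i.i.d., (\ref{outcome}) and (\ref{links}) hold, and $1\le d\le n$;
\item[A2:] $E(\epsilon_i\mid x_i,w_i)=0$, $E(\epsilon_i^4\mid x_i,w_i)\le B$, $E(|v_i|^4\mid w_i)\le B$, and $\lambda$ and the entries of $\mu$ have $L^2$ norm at most $B$; and
\item[A3:] the smallest eigenvalue of $\Sigma:=E(v_iv_i')$ is at least $1/B$.
\end{itemize}
Then, as $L\to\infty$,
\[
\beta_L\to\beta+\left[\Sigma+E(\mu^0\mu^{0\prime})\right]^{-1}E(\mu^0\lambda^0).
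\]
If $T$ has finite rank, the limit is attained once $L\ge\mathrm{rank}(T)$.
\end{theorem}

All proofs are in Appendix A. By Theorem \ref{ident}, the projection recovers $\beta$ exactly when
\begin{itemize}
\item[A4:] $E(\mu^0\lambda^0)=0$.
\end{itemize}
It suffices that either $\lambda$ or $\mu$ lie in the closure of the range of $T$.

\subsubsection*{Example 2.}
If $T$ is injective, A4 holds for every $\lambda$ and $\mu$. This covers the kernel $\exp(-|w-\tilde w|^2)$ in any finite dimension and block models with a nonsingular connectivity matrix. If $f(w,\tilde w)=w'\tilde w$, A4 holds when $\lambda$ is linear in $w$, which is the interactive effects specification. If types are equally likely groups and $f$ indicates a common group, each $z_{ik}$ is proportional to the group mean of the regressors, and (\ref{aug}) is Mundlak's regression.

\subsection{Large sample properties}

Two obstacles separate (\ref{aug}) from an estimator. The first is that the projection may involve infinitely many terms. We therefore use explicit weights. For an integer $m\ge1$ and a tuning parameter $u\ge1$, let
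\[
\psi(t):=\left(\frac{\sin(ut/2m)}{ut/2m}\right)^m,\qquad q(t):=\psi(t)^2 .
\]
Since $q$ is entire and $q(0)=1$, the function $\mu-q(T)\mu$ is a linear combination of the $T^k\mu$, $k\ge1$. As $u\to\infty$ it converges to $\mu-\mu^0$, the projection of the regressors on the closed span of the controls in (\ref{aug}).

The second obstacle is that powers of $A/d$ are poor substitutes for powers of $T$. A walk can leave a unit and return along the same link, and such walks create a bias like that in Example 1. We remove them by giving each link a direction with an independent fair coin. Set $Z_{ij}:=2/d$ if $i$ and $j$ are linked and the link points from $i$ to $j$, and $Z_{ij}:=0$ otherwise. Then $Z$ has the same mean as $A/d$, but $Z_{ij}Z_{ji}=0$.

Stack the data in $y$ and the $n\times K$ matrix $X$. The \emph{network within estimator} is
\begin{equation}\label{est}
\widehat\beta:=(X'QX)^{-1}X'Qy,\qquad Q:=q(Z).
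\end{equation}
Its behavior depends on the noise level
\[
\sigma:=d^{-1/2}+\frac{\sqrt{\log n}}{d}.
\]

\begin{theorem}\label{cons}
Let A1--A4 hold, with only $\rho$ depending on $n$. If $u\to\infty$, $u=o(\sqrt n)$ and $u\sigma=o(\log n)$, then $\widehat\beta\to_p\beta$.
\end{theorem}

The choice $u=(\log n)^{1/4}$ meets these conditions for every $d\ge1$. Hence $\widehat\beta$ is consistent even when units have a bounded number of friends on average.

Rates require a quantitative version of A4. For $s>0$, let $\mathcal M(s,B)$ be the class of models that satisfy A1--A3 and
\begin{itemize}
\item[A4$^\ast$:] $\lambda$ and each entry of $\mu$ have the form $|T|^sg$ with $\|g\|\le B$.
\end{itemize}
For instance, let types be uniform on a circle and let $f$ be a convolution kernel whose $k$th Fourier coefficient is of exact order $(1+|k|)^{-\alpha}$. Then A4$^\ast$ means Sobolev smoothness $\alpha s$.

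\begin{theorem}\label{rate}
There are absolute constants $c_0,C_0>0$ with the following property. Let $m\ge s$, $u\to\infty$, $u=o(\sqrt n)$ and $u\sigma\le c_0\log n$. Along any sequence of models in $\mathcal M(s,B)$,
\begin{equation}\label{expansion}
\widehat\beta-\beta=\Sigma^{-1}\frac1n\sum_iv_i\epsilon_i+o_p(n^{-1/2})+O_p\!\left(u^{-2s}+\frac{u\sigma\, e^{C_0u\sigma}}{\sqrt n}\right).
\end{equation}
In particular, for $s>1/2$:
\begin{itemize}
\item[(i)] If $d/n^{1/(2s)}$ is bounded away from zero and $u=n^{1/(4s)}$, then $\widehat\beta-\beta=O_p(n^{-1/2})$.
\item[(ii)] If $d/n^{1/(2s)}\to\infty$ and $u=(d\,n^{1/(2s)})^{1/4}$, the last term in (\ref{expansion}) is $o_p(n^{-1/2})$. If also $\Sigma$ and $\Omega:=E(v_iv_i'\epsilon_i^2)$ converge, then, in terms of their limits,
\[
\sqrt n(\widehat\beta-\beta)\to_dN(0,\Sigma^{-1}\Omega\Sigma^{-1}).
\]
\end{itemize}
\end{theorem}

The limit in (ii) is that of the estimator of Robinson (1988), which observes the types. It is attained with no restriction on the rank, dimension or continuity of $f$. The choice $u=\sqrt d/\log n$ does not involve $s$, and it gives the same limit whenever $d/(n^{1/(2s)}\log^2n)\to\infty$.

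In Example 1, with $a$ and $t\ne0$ fixed, A4$^\ast$ holds for every $s$ with a suitable $B$. Conventional inference is then valid as soon as $d\ge n^\delta$ for some $\delta>0$, whereas the plug-in control needed $d/\sqrt n\to\infty$.

\section{Limits on sparsity}

No estimator can improve on the degree requirements of Theorem \ref{rate}.

\begin{theorem}\label{lower}
Let $K=1$, $s>0$ and $B\ge16$.
\begin{itemize}
\item[(i)] If $d=o(n^{1/(2s)})$, there is a $c>0$ such that every estimator $\widetilde\beta$ satisfies, for large $n$,
\[
\sup_{\mathcal M(s,B)}\Pr\left(|\widetilde\beta-\beta|\ge c\,(nd)^{-s/(2s+1)}\right)\ge\frac14 .
\]
Moreover, $\sqrt n\,(nd)^{-s/(2s+1)}\to\infty$.
\item[(ii)] If $d=O(n^{1/(2s)})$, there are no estimator $\widetilde\beta$ and variance $V_0\in(0,\infty)$ such that $\sqrt n(\widetilde\beta-\beta)\to_dN(0,V_0)$ along every sequence in $\mathcal M(s,B)$ with $\Sigma\to1$ and $\Omega\to1$.
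\end{itemize}
\end{theorem}

Thus $n^{1/(2s)}$ is the exact threshold for every $s>1/2$. For $s<1/2$, even a dense network does not allow uniform $\sqrt n$-consistency.

Auerbach (2022) does not impose A4. He assumes that units with similar link functions have similar effects:
\begin{itemize}
\item[A5:] $\lambda$ is bounded, and for each $\eta>0$ there is a $\delta>0$ such that $\|f(w,\cdot)-f(\tilde w,\cdot)\|\le\delta$ implies $|\lambda(w)-\lambda(\tilde w)|\le\eta$.
\end{itemize}
This allows $\lambda$ to depend nonlinearly on the link function and to have a component in the null space of $T$. The next theorem shows what that freedom costs.

\begin{theorem}\label{continuity}
Consider the models that satisfy A1--A3 and A5, with only $\rho$ depending on $n$.
\begin{itemize}
\item[(i)] If $d\to\infty$, however slowly, there is an estimator that is consistent in all of them.
\item[(ii)] If $d$ is bounded along a subsequence, there is no such estimator, even for $K=1$ and at most four types.
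\end{itemize}
\end{theorem}

The estimator in (i) is the ordinary within estimator applied to blocks fitted by least squares, as in Klopp, Tsybakov and Verzelen (2017). We do not claim that it is tractable. Part (ii) shows that Theorem \ref{cons} fails if A4 is replaced by A5.

\section{Computation}

The estimator (\ref{est}) needs neither an eigendecomposition nor numerical optimization.
\begin{itemize}
\item[1.] Direct each link at random and form the sparse matrix $Z$.
\item[2.] Compute $QX$ and $Qy$ from the power series of $q$.
\item[3.] Solve $(X'QX)\widehat\beta=X'Qy$.
\end{itemize}
The $k$th Taylor coefficient of $q$ is at most $u^k/k!$ in absolute value. In exact arithmetic, accuracy $\eta$ in Step 2 therefore takes $O(u\|Z\|+\log(1/\eta))$ multiplications by $Z$. The parameters $u$ and $d$ enter $Q$ only through $u/d$, and the theorems need only the order of magnitude of this ratio.

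Standard errors are available in the setting of Theorem \ref{rate}(ii). Estimate $\Sigma$ by $X'QX/n$. Let $\widehat v_i'$ and $\widehat\epsilon_i$ be the rows of $QX$ and $Q(y-X\widehat\beta)$, with all entries clipped to $[-\kappa^{-1/4},\kappa^{-1/4}]$, where $\kappa:=u\sigma+u^{-s}$. Appendix A.4 shows that $n^{-1}\sum_i\widehat v_i\widehat v_i'\widehat\epsilon_i^{\,2}$ is consistent for $\Omega$.

\section{Conclusion}

A network can control for unobserved heterogeneity without revealing anyone's type. Projecting the confounder on the regressors at all network distances gives a within estimator that is consistent at bounded degree. Above the threshold $n^{1/(2s)}$ it matches the estimator that observes the types, and below the threshold no estimator is uniformly $\sqrt n$-consistent.

We have not found the exact rate below the threshold. For $\log n\le d=o(n)$, taking $u=\sqrt d$ in (\ref{expansion}) gives $n^{-1/2}+d^{-s}$, while Theorem \ref{lower} gives the lower bound $(nd)^{-s/(2s+1)}$. The two agree only at the threshold. We also leave open whether $\sqrt n$-consistency is possible when $s=1/2$ and $d$ is proportional to $n$.

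\section*{Appendix A: Proofs}

For a vector $a\in\mathbb C^n$, $|a|$ is the Euclidean norm and $|a|_n:=|a|/\sqrt n$. For $g\in L^2$, $\mathbf g$ is the vector with entries $g(w_i)$. The matrices $V$ and $\boldsymbol\mu$ stack $v_i'$ and $\mu(w_i)'$, and statements about their norms apply column by column. We write $f_{ij}:=f(w_i,w_j)$ and $S(M):=(M-M')/2$. Constants $C$ are absolute in Lemmas \ref{norm} and \ref{transfer}, and elsewhere may depend on $B,K,m,s$.

\subsection*{A.1 \; Theorem \ref{ident} proof}

Let $\mathcal K$ be the closed span of the entries of $T^k\mu$, $k\ge1$. By the spectral theorem, $(I-T^2)^k\mu\to\mu^0$, so the entries of $\mu-\mu^0$ lie in $\mathcal K$. The entries of $v_i$ and $\mu^0$ are orthogonal to $\mathcal K$. Hence the residual $\tilde x_L$ from projecting $x_i$ on $z_{i1},\dots,z_{iL}$ converges in mean square to $v_i+\mu^0(w_i)$. By the Frisch--Waugh--Lovell theorem and A2,
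\[
\beta_L=\beta+E(\tilde x_L\tilde x_L')^{-1}E(\tilde x_L\lambda),
\]
and the limit follows. If the nonzero eigenvalues of $T$ are $t_1,\dots,t_r$, then $\prod_j(I-T/t_j)\mu=\mu^0$. Thus $\tilde x_L=v_i+\mu^0(w_i)$ for $L\ge r$.

\subsection*{A.2 \; Three lemmas}

For a real square matrix $M$, the Hermitian part of $\ii M$ is $\ii S(M)$. Differentiating $|e^{\ii rM}a|^2$ in $r$ gives
\begin{equation}\label{growth}
\|e^{\ii rM}\|\le e^{|r|\,\|S(M)\|}\qquad(r\in\mathbb R).
\end{equation}
The function $q$ is the characteristic function of a sum $\tau$ of $2m$ independent uniform variables, with $|\tau|\le u$. For $0\le j\le m$, the function $t^j\psi(t)$ is $(2m/u)^j$ times the Fourier transform of a complex measure on $[-u,u]$ of total variation at most one. Also, $q(t)-1=t\,q_1(t)$ with $q_1(t)=\ii E\int_0^\tau e^{\ii rt}dr$. By (\ref{growth}),
\begin{equation}\label{filter}
\|\psi(M)M^j\|\le(2m/u)^je^{u\|S(M)\|},\qquad \|q_1(M)\|\le u\,e^{u\|S(M)\|}.
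\end{equation}

We use Corollary 3.12 of Bandeira and van Handel (2016), in the following form. Let $W$ be a symmetric $N\times N$ matrix whose entries on and above the diagonal are independent and symmetrically distributed. If $|W_{ij}|\le b$ and $\sum_jEW_{ij}^2\le\nu^2$ for all $i,j$, then, for an absolute $c>0$ and all $t\ge0$,
\begin{equation}\label{bvh}
\Pr(\|W\|\ge3\nu+t)\le Ne^{-ct^2/b^2}.
\end{equation}

\begin{lemma}\label{norm}
Let $1\le D\le n$ and $\sigma_D:=D^{-1/2}+\sqrt{\log n}/D$. Let $S$ be an antisymmetric $n\times n$ matrix whose entries above the diagonal are independent and symmetrically distributed, with $|S_{ij}|\le1/D$ and $ES_{ij}^2\le1/(nD)$. Then, for $\theta\ge0$,
\[
Ee^{\theta\|S\|}\le C\exp\left\{C\theta\sigma_D+C(\theta\sigma_D)^2/\log n\right\}.
\]
\end{lemma}

\noindent\emph{Proof.} Write $S=U-U'$ with $U$ upper triangular, and apply (\ref{bvh}) to the symmetric matrix with off-diagonal blocks $U$ and $U'$. This gives $\Pr(\|S\|\ge C\sigma_D+Ct/D)\le e^{-t^2}$. Integrate the tail and use $D^{-2}\le\sigma_D^2/\log n$. \hfill$\Box$

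\medskip
We next compare $Z$ with a matrix that has no link noise. Let $P$ have entries $f_{ij}/n$ off the diagonal and zeros on it. For each pair $\{i,j\}$, toss a fair coin and set $(Z^0_{ij},Z^0_{ji})$ equal to $(2f_{ij}/n,0)$ or to $(0,2f_{ij}/n)$. Then $Z^0=P+S^0$ with $S^0:=S(Z^0)$. Define
\[
\bar Q:=E[q(Z^0)\mid w_1,\dots,w_n].
\]
This matrix is symmetric because $Z^0$ and its transpose have the same conditional law.

\begin{lemma}\label{transfer}
Suppose $u\sigma\le\log n$. Conditionally on $(w_i,x_i,\epsilon_i)_{i\le n}$, for any fixed $a,b\in\mathbb R^n$,
\[
\left(E|a'(Q-\bar Q)b|^2\right)^{1/2}\le C\delta_n|a||b|,\qquad\delta_n:=\frac{u\sigma\,e^{C_0u\sigma}}{\sqrt n},
\]
where $C_0$ is an absolute constant.
\end{lemma}

\noindent\emph{Proof.} Since $q(M)=Ee^{\ii\tau M}$, Minkowski's inequality and complex conjugation reduce the claim to a bound on $F(Z)-EF(Z^0)$, where $F(M):=a'e^{\ii rM}b$ and $0\le r\le u$.

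\emph{Step 1: changing one entry.} Fix a real $M$, put $\gamma:=e^{u\|S(M)\|}$, and let $e_i$ be the $i$th unit vector. On $[0,u]$ define
\[
\xi_i(t):=a'e^{\ii tM}e_i,\qquad\chi_j(t):=e_j'e^{\ii tM}b,\qquad\omega_{ji}(t):=e_j'e^{\ii tM}e_i .
\]
A bar denotes the root mean square over $[0,u]$. By (\ref{growth}),
\begin{equation}\label{sums}
\sum_i\bar\xi_i^2\le\gamma^2|a|^2,\qquad\sum_j\bar\chi_j^2\le\gamma^2|b|^2,\qquad\sum_{i,j}\bar\omega_{ji}^2\le n\gamma^2 .
\end{equation}
Iterating Duhamel's formula gives
\[
F(M+\zeta e_ie_j')=F(M)+\sum_{k\ge1}(\ii\zeta)^k\,\big(\xi_i*\omega_{ji}^{*(k-1)}*\chi_j\big)(r),
\]
where $*$ is convolution on the positive half line. Because $|\omega_{ji}(t)|\le e^{t\|S(M)\|}$, the $l$-fold convolution of $\omega_{ji}$ has $L^1[0,u]$ norm at most $\gamma u^l/l!$. The $L^1[0,u]$ norm of $\omega_{ji}$ itself is also at most $u\bar\omega_{ji}$. By Young's inequality, the modulus of the coefficient of $\zeta^k$ is at most
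\[
\frac{u^k\gamma\,\bar\xi_i\bar\chi_j}{(k-1)!}\quad(k\ge1)\qquad\text{and}\qquad\frac{u^k\gamma\,\bar\xi_i\bar\chi_j\bar\omega_{ji}}{(k-2)!}\quad(k\ge2).
\]
Now let $|\zeta|\le2/d$, and note that $1/d\le\sigma$. Differentiating the series yields
\begin{equation}\label{deriv}
|\partial_\zeta F|\le u\,e^{4u\sigma}\gamma\,\bar\xi_i\bar\chi_j,\qquad
|\partial_\zeta^2F|\le2u^2e^{6u\sigma}\gamma\,\bar\xi_i\bar\chi_j\bar\omega_{ji}.
\end{equation}

\emph{Step 2: interpolation.} For $\theta\in[0,1]$, let $Z^\theta$ take the two entries of each pair $\{i,j\}$ from $Z$ with probability $\theta$ and from $Z^0$ otherwise, independently across pairs. Apply Step 1 with $M=Z^\theta$. The matrix $S(Z^\theta)$ satisfies Lemma \ref{norm} with $D=d$, so $E\gamma^6\le Ce^{Cu\sigma}$.

For $i\ne j$, let $H_{ij}(\zeta)$ be the value of $F$ at $Z^\theta$ after its $(i,j)$ entry is set to $\zeta\in[0,2/d]$ and its $(j,i)$ entry is set to zero. The function $H_{ij}$ is independent of the event $\{Z^\theta_{ji}=0\}$, which has probability at least $1/2$. On that event,
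\[
H_{ij}(\zeta)=F\big(Z^\theta+(\zeta-Z^\theta_{ij})e_ie_j'\big),\qquad|\zeta-Z^\theta_{ij}|\le2/d,
\]
so (\ref{deriv}) applies. Restricting expectations to the event costs at most a factor of two. Summing with (\ref{sums}) and the Cauchy--Schwarz inequality gives
\begin{equation}\label{Hbounds}
\begin{split}
\sum_{i\ne j}E\sup|H_{ij}'|^2&\le Cu^2e^{Cu\sigma}|a|^2|b|^2,\\
\sum_{i\ne j}E\sup|H_{ij}''|&\le Cu^2e^{Cu\sigma}\sqrt n\,|a||b|.
\end{split}
\end{equation}

\emph{Step 3: variance.} Take $\theta=1$. Apply the Efron--Stein inequality over pairs, comparing $F(Z)$ with its value after one pair's entries are set to zero. Since $\rho/d^2=1/(nd)$,
\[
\mathrm{Var}\,F(Z)\le\sum_{i\ne j}\frac{\rho f_{ij}}2E|H_{ij}(2/d)-H_{ij}(0)|^2\le\frac{Cu^2}{nd}e^{Cu\sigma}|a|^2|b|^2 .
\]

\emph{Step 4: mean.} Differentiating the product measure in $\theta$ gives
\[
\frac{d}{d\theta}EF(Z^\theta)=\sum_{i\ne j}E\left[\frac{\rho f_{ij}}2\{H_{ij}(2/d)-H_{ij}(0)\}-\frac12\{H_{ij}(2f_{ij}/n)-H_{ij}(0)\}\right].
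\]
The terms linear in $H_{ij}'(0)$ cancel because $\rho/d=1/n$. The Taylor remainders total at most $(\rho/d^2+n^{-2})\sup|H_{ij}''|\le2(nd)^{-1}\sup|H_{ij}''|$. By (\ref{Hbounds}),
\[
|EF(Z)-EF(Z^0)|\le\frac{Cu^2}{d\sqrt n}e^{Cu\sigma}|a||b|.
\]
Since $u^2/d\le(u\sigma)^2\le u\sigma e^{u\sigma}$, Steps 3 and 4 prove the lemma. \hfill$\Box$

\medskip
For $g\in L^2$, let $g_{\rm lo}$ be its component in the eigenspaces of $T$ with eigenvalues of modulus below $1/u$, including the null space. Put $h_j:=T^{-j}(g-g_{\rm lo})$, with the inverse taken on the remaining eigenspaces, and
\[
r(g):=\|g_{\rm lo}\|+u^{-m}\|h_m\|+n^{-1/2}\|h_1\|.
\]

\begin{lemma}\label{noiseless}
Let A1 and A2 hold and $1\le u\le\sqrt n$. Uniformly over models:
\begin{itemize}
\item[(a)] $|\bar Q\mathbf g|_n=O_p(r(g))$ and $\tilde{\mathbf g}'\bar Q\mathbf g/n=O_p(r(\tilde g)r(g))$ for $g,\tilde g\in L^2$;
\item[(b)] if $Tg=0$, then $|\bar Q\mathbf g-\mathbf g|_n=O_p(u\|g\|/\sqrt n)$;
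\item[(c)] if $\xi$ is $\epsilon$ or a column of $V$, then $|\bar Q\xi-\xi|_n=O_p(u/\sqrt n)$.
\end{itemize}
\end{lemma}

\noindent\emph{Proof.} Let $M$ be $Z^0$ or its transpose, and put
\[
\Gamma:=e^{2\sqrt n\|S^0\|}\ge(1+\sqrt n\|S^0\|)\,e^{u\|S^0\|}.
\]
Lemma \ref{norm} with $D=n$ gives $E(\Gamma^2\mid w_1,\dots,w_n)\le C$.

For $h\in L^2$, let $\mathbf{Th}$ be the vector of values of $Th$, and put $N(h):=\sqrt n|P\mathbf h-\mathbf{Th}|_n+|\mathbf h|_n$. Given $w_i$, the terms $f_{ij}h(w_j)$, $j\ne i$, are i.i.d.\ with mean $(Th)(w_i)$ and second moment at most $\|h\|^2$. Hence $EN(h)^2\le C\|h\|^2$. Since $M=P\pm S^0$,
\begin{equation}\label{approx}
|M\mathbf h-\mathbf{Th}|_n\le(1+\sqrt n\|S^0\|)N(h)/\sqrt n .
\end{equation}

(a) Telescoping gives
\[
\mathbf g=\mathbf g_{\rm lo}+M^m\mathbf h_m-\sum_{j=0}^{m-1}M^j(M\mathbf h_{j+1}-\mathbf h_j),
\]
and $h_j=Th_{j+1}$. By (\ref{filter}) and (\ref{approx}), $|\psi(M)\mathbf g|_n\le C\Gamma R(g)$, where
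\[
R(g):=|\mathbf g_{\rm lo}|_n+u^{-m}|\mathbf h_m|_n+n^{-1/2}\sum_{j=0}^{m-1}u^{-j}N(h_{j+1}).
\]
The variable $R(g)$ depends only on the types. Since $\|h_{j+1}\|\le u^j\|h_1\|$, we have $ER(g)^2\le Cr(g)^2$. Now $\|\psi(Z^0)\|\le\Gamma$ and
\[
\tilde{\mathbf g}'q(Z^0)\mathbf g=\big(\psi(Z^{0\prime})\tilde{\mathbf g}\big)'\big(\psi(Z^0)\mathbf g\big).
\]
Averaging over the coins gives $|\bar Q\mathbf g|_n\le CR(g)$ and $|\tilde{\mathbf g}'\bar Q\mathbf g|/n\le CR(\tilde g)R(g)$.

(b) Use $q(Z^0)-I=q_1(Z^0)Z^0$, (\ref{filter}), and (\ref{approx}) with $Tg=0$.

(c) The Frobenius norm of $Z^0$ is at most $\sqrt2$. By the same factorization, that of $\bar Q-I$ is at most $Cu$. Given the types, the entries of $\xi$ are independent with mean zero and bounded variance. Hence $E|(\bar Q-I)\xi|^2\le Cu^2$. \hfill$\Box$

\subsection*{A.3 \; Theorem \ref{cons} proof}

The assumptions give $\delta_n\to0$. By Lemma \ref{transfer}, replacing $Q$ with $\bar Q$ changes $X'QX/n$ and $X'Q(\boldsymbol\lambda+\epsilon)/n$ by $o_p(1)$.

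Let $g$ be fixed and orthogonal to the null space of $T$. Then $\|g_{\rm lo}\|\to0$ and $u^{-m}\|h_m\|\to0$ by dominated convergence, and $n^{-1/2}\|h_1\|\le u\|g\|/\sqrt n\to0$. Thus $r(g)\to0$.

Apply parts (a), (b) and (c) of Lemma \ref{noiseless} to $\mu-\mu^0$, $\mu^0$ and $V$, respectively. This gives $|\bar QX-V-\boldsymbol\mu^0|_n\to_p0$. By the symmetry of $\bar Q$ and the law of large numbers,
\[
X'QX/n\to_p\Sigma+E(\mu^0\mu^{0\prime}),\qquad X'Q(\boldsymbol\lambda+\epsilon)/n\to_pE(\mu^0\lambda^0)=0 .
\]
The first limit is nonsingular by A3, so $\widehat\beta\to_p\beta$.

\subsection*{A.4 \; Theorem \ref{rate} proof}

Take $c_0:=\min\{1,1/(4C_0)\}$, so that $\delta_n\to0$. If $g=|T|^s\tilde g$ with $\|\tilde g\|\le B$ and $s\le m$, then
\[
\|g_{\rm lo}\|\le Bu^{-s},\qquad\|h_m\|\le Bu^{m-s},\qquad\|h_1\|\le B\max(1,u^{1-s}).
\]
Because $u\le\sqrt n$, it follows that $r(g)\le C(u^{-s}+n^{-1/2})$. Lemma \ref{noiseless} then gives
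\begin{equation}\label{resid}
|\bar QX-V|_n+|\bar Q\boldsymbol\lambda|_n+|\bar Q\epsilon-\epsilon|_n=O_p(u^{-s}+u/\sqrt n)=o_p(1).
\end{equation}
Together with Lemma \ref{transfer} and A2, this implies $X'QX/n=\Sigma+o_p(1)$. Lemma \ref{transfer} also gives
\[
\frac{X'Q(\boldsymbol\lambda+\epsilon)}n=\frac{V'\epsilon}n+\frac{(\bar QX-V)'\epsilon}n+\frac{V'\bar Q\boldsymbol\lambda}n+\frac{\boldsymbol\mu'\bar Q\boldsymbol\lambda}n+O_p(\delta_n).
\]
The second term has mean zero given the types and regressors, and the third has mean zero given the types. By (\ref{resid}), both conditional variances are $o_p(1/n)$. The fourth term is $O_p(u^{-2s}+1/n)$ by Lemma \ref{noiseless}(a). This proves (\ref{expansion}).

In cases (i) and (ii), $d\ge\log n$ for large $n$, so $\sigma\le2d^{-1/2}$. In (i), $u^{-2s}=n^{-1/2}$ and $u\sigma=O(1)$, and $u=o(\sqrt n)$ because $s>1/2$. In (ii),
\[
\sqrt n\,u^{-2s}=(n^{1/(2s)}/d)^{s/2}\to0,\qquad u^2/d=(n^{1/(2s)}/d)^{1/2}\to0,
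\]
so $u\sigma\to0$ and $u=o(\sqrt n)$. Since $E|v_i\epsilon_i|^4\le B^2$, Lyapunov's central limit theorem completes the proof.

It remains to justify the variance estimator of Section 5. Duhamel's formula and (\ref{growth}) give
\[
\|q(M)-q(P)\|\le u\|M-P\|e^{u\|S(M)\|}.
\]
We have $Z-P=(A/d-P)+S(Z)$. Both terms have norm $O_p(\sigma)$ by (\ref{bvh}), applied to the first after symmetrization. Using the display with $M=Z$ and $M=Z^0$ shows that $\|Q-\bar Q\|=O_p(u\sigma)$ in case (ii). By (\ref{resid}), the unclipped residuals are within $O_p(\kappa)$ of $V$ and $\epsilon$ in the norm $|\cdot|_n$.

A product of four numbers clipped at $\kappa^{-1/4}$ is $\kappa^{-3/4}$-Lipschitz in each of them. The estimator of $\Omega$ therefore differs by $O_p(\kappa^{1/4})$ from the same average formed with the clipped $v_i$ and $\epsilon_i$. That average is $\Omega+o_p(1)$ by A2.

\subsection*{A.5 \; Theorem \ref{lower} proof}

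Let $w_i=\pm1$ with equal probability, $f(w,\tilde w)=(1+tw\tilde w)/2$ with $0<t\le1$, and $x_i,y_i\in\{-1,1\}$. Let $0<a\le\min\{1/2,(t/2)^s\}$. We compare two models.
\begin{itemize}
\item In model 1, $x_i$ and $y_i$ are independent given $w_i$, each with mean $aw_i$. Thus $\beta=0$ and $\lambda(w)=\mu(w)=aw$.
\item In model 0, $(x_i,y_i)$ has the same law as in model 1 but is independent of $w_i$. Then $E(y_i\mid x_i)=a^2x_i$, so $\beta=a^2$ and $\lambda=\mu=0$.
\end{itemize}
The function $w\mapsto w$ is an eigenfunction of $T$ with eigenvalue $t/2$, so both models belong to $\mathcal M(s,B)$. We claim that the total variation distance between the two laws of $(A,X,y)$ satisfies
\begin{equation}\label{tv}
\mathrm{TV}\le4a^2t\sqrt{nd}\qquad\text{whenever }1/n\le dt^2\le1/4 .
\end{equation}

Let the reference law $\mathbb P_\ast$ have the same $(X,y)$ and independent links with probability $p:=\rho/2$. The likelihood ratio of model $k$ is
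\[
L_k=E_k\Big[\prod_{i<j}\Big(1+tw_iw_j\frac{A_{ij}-p}{1-p}\Big)\Big],
\]
where $E_k$ integrates the types over their law given $(X,y)$ in model $k$. Put $\varkappa:=t^2p/(1-p)\le t^2d/n$ and
\[
\Psi(b):=E\prod_{i<j}(1+\varkappa\eta_i\eta_j),
\]
where the $\eta_i$ are i.i.d.\ signs with mean $b$. Introducing a conditionally independent copy $\tilde w_i$ of each type and setting $\eta_i=w_i\tilde w_i$ gives
\[
E_\ast L_0^2=E_\ast L_0L_1=\Psi(0),\qquad E_\ast L_1^2=\Psi(b_1).
\]
Here $b_1$ is the mean square of $E_1(w_i\mid x_i,y_i)=a(x_i+y_i)/(1+a^2x_iy_i)$, so $b_1\le4a^2$.

By Hoeffding's lemma, $\sum_i\eta_i-nb$ is sub-Gaussian with variance proxy $n$. Therefore
\begin{equation}\label{psi}
\Psi(b)\le E\exp\Big\{\frac\varkappa2\Big(\sum_i\eta_i\Big)^2\Big\}\le\frac{e^{\varkappa n^2b^2}}{\sqrt{1-2\varkappa n}}\le\sqrt2\,e^{ndt^2b^2}.
\end{equation}
In particular, $\Psi(b_\ast)<4$ at $b_\ast:=(ndt^2)^{-1/2}\le1$.

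Expanding the product shows that $\Psi$ is an even polynomial with nonnegative coefficients, because every graph has an even number of vertices of odd degree. If $4a^2\le b_\ast$, it follows that
\[
E_\ast(L_1-L_0)^2=\Psi(b_1)-\Psi(0)\le4(4a^2/b_\ast)^2 .
\]
This gives (\ref{tv}), since $\mathrm{TV}=E_\ast|L_1-L_0|/2$. If $4a^2>b_\ast$, (\ref{tv}) is trivial.

(i) Take $t=(nd)^{-1/(4s+2)}/8$ and $a=(t/2)^s$. Then $a\to0$, $ndt^2\to\infty$, and $dt^2=(d^{2s}/n)^{1/(2s+1)}/64\to0$. By (\ref{tv}), $\mathrm{TV}\le1/2$. Any estimator thus errs by at least $a^2/2$ with probability at least $1/4$ in one of the two models. Finally, $a^2$ is a constant multiple of $(nd)^{-s/(2s+1)}$, and
\[
\sqrt n\,(nd)^{-s/(2s+1)}=(n/d^{2s})^{1/(4s+2)}\to\infty .
\]

(ii) Suppose such $\widetilde\beta$ and $V_0$ exist. Fix $0<c<\min\{1/2,1/(12\sqrt{V_0})\}$, and put $t=c/\sqrt d$ and $a^2=h/\sqrt n$. Because $d=O(n^{1/(2s)})$, we can fix $h\in(0,\sqrt{V_0}]$ so small that $a\le(t/2)^s$ for large $n$. In both models $\Sigma\to1$ and $\Omega\to1$, and (\ref{tv}) gives $\mathrm{TV}\le4ch$.

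Now consider the event $\{\widetilde\beta\le a^2/2\}$. With $\Phi$ the standard normal distribution function, the assumed limits imply
\[
\liminf\mathrm{TV}\ge2\Phi\Big(\frac h{2\sqrt{V_0}}\Big)-1\ge\frac h{3\sqrt{V_0}}>4ch,
\]
a contradiction.

\subsection*{A.6 \; Theorem \ref{continuity} proof}

(i) Let $k:=\lceil\sqrt d\,\rceil$. Let $\mathcal G$ be the set of matrices $G_{ij}=\Theta_{c(i)c(j)}$, where $c$ assigns units to $k$ blocks and $\Theta$ is symmetric with entries in $\{0,1/k,\dots,1\}$. Then
\[
\log|\mathcal G|\le n\log k+k^2\log(k+1)=o(nd).
\]
Bernstein's inequality and a union bound, conditional on the types, give
\[
\max_{G\in\mathcal G}\Big|\sum_{i<j}(A_{ij}-\rho f_{ij})G_{ij}\Big|=o_p(nd).
\]
Let $\widehat G$ minimize $\sum_{i<j}(A_{ij}-\rho G_{ij})^2$ over $\mathcal G$. Expanding the squares, and noting that the diagonal contributes $O(1/n)$, we get
\[
n^{-2}\sum_{i,l}(\widehat G_{il}-f_{il})^2\le\min_{G\in\mathcal G}n^{-2}\sum_{i,l}(G_{il}-f_{il})^2+o_p(1)=o_p(1).
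\]
The last step holds because $k\to\infty$ and $f$ is a mean-square limit of step functions on finite product partitions.

For an array $h_{ij}$, write $\mathbb A(h):=n^{-1}\sum_J|J|^{-1}\sum_{i,j\in J}h_{ij}$, where $J$ runs over the nonempty fitted blocks. Units in one block share a row of $\widehat G$, so $\mathbb A\big(n^{-1}\sum_l(f_{il}-f_{jl})^2\big)=o_p(1)$. By Hoeffding's inequality, uniformly in $i$ and $j$,
\[
n^{-1}\sum_l(f_{il}-f_{jl})^2=\|f(w_i,\cdot)-f(w_j,\cdot)\|^2+o_p(1).
\]
By A5, for each $\eta>0$ there is a constant $C_\eta$ with
\[
(\lambda(w_i)-\lambda(w_j))^2\le\eta^2+C_\eta\|f(w_i,\cdot)-f(w_j,\cdot)\|^2 .
\]
Let $W$ be the projection that subtracts block means. Since $\eta$ is arbitrary,
\[
|W\boldsymbol\lambda|_n^2=\tfrac12\mathbb A\big((\lambda(w_i)-\lambda(w_j))^2\big)\to_p0 .
\]

The matrix $W$ depends only on $A$, so it is independent of $(V,\epsilon)$ given the types. Also, $I-W$ has rank at most $k=o(n)$. Computing conditional second moments gives
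\[
X'WX/n=\Sigma+\boldsymbol\mu'W\boldsymbol\mu/n+o_p(1),\qquad X'W\epsilon/n=o_p(1).
\]
As $\boldsymbol\mu'W\boldsymbol\mu$ is positive semidefinite, $(X'WX)^{-1}X'Wy\to_p\beta$.

(ii) Work along the subsequence, and fix $t>0$ with $dt^2\le1/4$ throughout. In the first model, $w=(w^{(1)},w^{(2)})$ is uniform on $\{-1,1\}^2$ and
\[
f(w,\tilde w)=\tfrac12\big(1+t\,w^{(1)}\tilde w^{(1)}1\{w^{(2)}=\tilde w^{(2)}\}\big).
\]
Given $w_i$, the variables $x_i,y_i\in\{-1,1\}$ are independent with mean $w_i^{(2)}/2$. Thus $\beta=0$. The four link functions are distinct, so A5 holds. In the second model, $f\equiv1/2$, and $(x_i,y_i)$ has the same law but is independent of the type. There $\lambda=0$ and $\beta=1/4$.

Given the $w_i^{(2)}$, the likelihood ratio of the first model to the second factors over the two classes $\{i:w_i^{(2)}=\pm1\}$. By (\ref{psi}) with $b=0$, each factor has second moment at most $\sqrt2$. Jensen's inequality then bounds the second moment of the unconditional ratio by $2$.

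An event whose probability vanishes in the second model therefore has vanishing probability in the first. Applied to $\{\widetilde\beta<1/8\}$, this shows that no estimator $\widetilde\beta$ is consistent in both.

\section*{References}
\small
\begin{description}
\item Auerbach, E. (2022). Identification and estimation of a partially linear regression model using network data. \emph{Econometrica} 90.
\item Bandeira, A. S. and R. van Handel (2016). Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Annals of Probability} 44.
\item Bordenave, C., S. Coste and R. R. Nadakuditi (2023). Detection thresholds in very sparse matrix completion. \emph{Foundations of Computational Mathematics} 23.
\item Cai, Y. (2022). Linear regression with centrality measures. Working paper.
\item Carrasco, M., J.-P. Florens and E. Renault (2007). Linear inverse problems in structural econometrics. \emph{Handbook of Econometrics} 6B.
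\item Chamberlain, G. (1984). Panel data. \emph{Handbook of Econometrics} 2.
\item Chen, Y., C. Cheng and J. Fan (2021). Asymmetry helps: eigenvalue and eigenvector analyses of asymmetrically perturbed low-rank matrices. \emph{Annals of Statistics} 49.
\item Egami, N. and E. J. Tchetgen Tchetgen (2024). Identification and estimation of causal peer effects using double negative controls for unmeasured network confounding. \emph{Journal of the Royal Statistical Society B} 86.
\item Goldsmith-Pinkham, P. and G. W. Imbens (2013). Social networks and the identification of peer effects. \emph{Journal of Business \& Economic Statistics} 31.
\item Hayes, A. and K. Levin (2026). Estimating peer effects in noisy, low-rank networks via network smoothing. arXiv:2605.03204.
\item Helland, I. S. (1988). On the structure of partial least squares regression. \emph{Communications in Statistics: Simulation and Computation} 17.
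\item Higgins, A. (2021). Fixed $T$ estimation of linear panel data models with interactive fixed effects. arXiv:2110.05579.
\item Johnsson, I. and H. R. Moon (2021). Estimation of peer effects in endogenous social networks: control function approach. \emph{Review of Economics and Statistics} 103.
\item Klopp, O., A. B. Tsybakov and N. Verzelen (2017). Oracle inequalities for network models and sparse graphon estimation. \emph{Annals of Statistics} 45.
\item Le, C. M. and T. Li (2022). Linear regression and its inference on noisy network-linked data. \emph{Journal of the Royal Statistical Society B} 84.
\item McFowland, E. and C. R. Shalizi (2023). Estimating causal peer influence in homophilous social networks by inferring latent locations. \emph{Journal of the American Statistical Association} 118.
\item Mossel, E., J. Neeman and A. Sly (2015). Reconstruction and estimation in the planted partition model. \emph{Probability Theory and Related Fields} 162.
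\item Mundlak, Y. (1978). On the pooling of time series and cross section data. \emph{Econometrica} 46.
\item Phillips, R. F. and B. D. Williams (2024). A simple interactive fixed effects estimator for short panels. arXiv:2410.12709.
\item Robinson, P. M. (1988). Root-$N$-consistent semiparametric regression. \emph{Econometrica} 56.
\item Starck, V. (2025). Improving control over unobservables with network data. arXiv:2511.00612.
\item Xu, G. (2025). Networks as control functions: nonparametric identification and estimation of partial effects. Working paper, University of Washington.
\end{description}

\end{document}
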